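\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fp}{mod}
\newcommand{\id}{{\rm id}}
\newcommand{\op}{{\rm op}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Lb}{{\mathbb L}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\Qb}{{\mathbb Q}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}

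\begin{document}

\title[Sylvester rank functions and length functions]{Unique extension of Sylvester rank functions to length functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li extended every Sylvester rank function for a unital ring $R$ to a bivariant function on pairs of $R$-modules. We show that a single change of rings turns all these functions into ordinary length functions: $R$ is a subring of a ring $S$ such that every Sylvester rank function for $R$ extends uniquely to a normalized length function for $S$.

We also determine the commutative rings $k$ for which this can always be done within $k$-algebras. They are the rings whose rank functions are invariant under transposition of matrices. The extension depends affinely on the rank function, and we show that in general it cannot be made continuous.
\end{abstract}

\maketitle

\section{Introduction} \label{S-introduction}

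A Sylvester rank function for a unital ring $R$ assigns a nonnegative real dimension to each finitely presented $R$-module, or equivalently a rank to each matrix over $R$. Malcolmson \cite{Malcolmson} and Schofield \cite{Schofield} used these functions to classify homomorphisms to division rings and to simple artinian rings. They have since become a basic tool in the theory of $L^2$-Betti numbers \cite{JZ}. The set $\Pb(R)$ of all of them is compact and convex, and Liu and Zhang recently showed that it is a Choquet simplex when it is nonempty \cite{LZ}.

The best behaved Sylvester rank functions come from the length functions of Northcott and Reufel \cite{NR}, which are defined on all modules and are additive on short exact sequences. Virili characterized the rank functions arising in this way \cite{Virili}. There may be none: a free algebra on two generators has many Sylvester rank functions, but it has a free left ideal of rank two, and hence no normalized length function. Li found a substitute which is always available \cite[Theorems 3.3 and 3.4]{Li}. Every Sylvester rank function extends uniquely to a bivariant function $\dim(M_1|M_2)$ of pairs of modules $M_1\subseteq M_2$, and this function satisfies
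$$\dim(M_2|M_3)=\dim(M_1|M_3)+\dim(M_2/M_1|M_3/M_1).$$
The dependence on the ambient module is the price paid for additivity.

In the classical examples one obtains additivity by changing the ring instead. An integer-valued rank function is pulled back from a division ring \cite{Malcolmson}. For an algebra over a field, a rank function with values in $\frac1n\Zb$ is pulled back from a simple artinian ring \cite[Theorem 7.12]{Schofield}. The von Neumann rank of a group algebra is pulled back from the algebra of affiliated operators \cite{Luck}. These targets are von Neumann regular, so their rank functions are length functions. Such regular rank functions are studied in \cite{JZ, JL}. They cannot account for all rings: the rank function for $\Zb/4$ given by composition length is not regular, because a central nilpotent element of a regular ring is zero. Also, in these results the target depends on the rank function.

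The purpose of this article is to show that one change of rings works for all rank functions at once, with no hypothesis on the ring. We prove that {\it every ring $R$ is a subring of a ring $S$ such that each Sylvester rank function for $R$ extends to exactly one normalized length function $L$ for $S$} (Theorem~\ref{T-main}). The same $S$ serves for left and for right modules. Li's bivariant function is then given by
$$\dim(M_1|M_2)=L\big(\im(S\otimes_RM_1\rightarrow S\otimes_RM_2)\big)$$
(Corollary~\ref{C-bivariant}). Thus its dependence on $M_2$ comes entirely from the failure of $S$ to be flat over $R$.

Two further results give the limits of this theorem. If $R$ is an algebra over a commutative ring $k$, one would like $S$ to be a $k$-algebra too. This is possible for all $R$ exactly when every Sylvester rank function for $k$ is invariant under transposition (Theorem~\ref{T-base}). The condition holds for fields, Dedekind domains, valuation rings and all other arithmetical rings, and for no other noetherian ring (Proposition~\ref{P-arithmetical}). One would also like $L$ to depend continuously on the rank function. This is impossible already for the upper triangular $2\times2$ matrices over $\Qb[x]$. In particular, $S$ cannot always be regular, even for algebras over a field (Theorem~\ref{T-continuity}).

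We treat rank functions as additive functions on abelian categories. This point of view goes back to Crawley-Boevey \cite{CB}; see also \cite{CGMZ}. Existence is obtained by gluing such a category to its opposite, so that every short exact sequence can be reversed, as it can for finite abelian groups. The gluing is modelled on Schofield's description of ring coproducts through triangular matrix rings \cite[Theorem 4.10]{Schofield} and on Cohn's inner rank \cite{Cohn}. For uniqueness we select one extension of each rank function by a convexity argument, and then remove all other length functions by a square-zero extension. The construction uses the axiom of choice, and $S$ is not canonical.

Section~\ref{S-rank} contains the definitions and the main statements, and Section~\ref{S-additive} collects facts about additive functions. The gluing is done in Section~\ref{S-reversible} and the selection in Section~\ref{S-section}. We construct $S$ in Section~\ref{S-ring}. Base rings are discussed in Section~\ref{S-base}, and continuity in Section~\ref{S-continuity}.

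Rings and ring homomorphisms are unital, and modules are left modules unless we say otherwise. We fix a commutative ring $k$, which is $\Zb$ for Theorem~\ref{T-main}. Apart from categories of all modules, categories are small, and all categories and functors are $k$-linear. Morphisms are composed from left to right, so an $n\times m$ matrix over $\End(X)$ is a morphism $X^n\rightarrow X^m$. Functors are composed in the usual order.

\section{Rank Functions and Length Functions} \label{S-rank}

Let $R$ be a ring, and let $\fp R$ be a skeleton of the category of finitely presented $R$-modules.

\begin{definition}
A {\it dimension function} on an additive category with cokernels is an $\Rb_{\ge0}$-valued function $d$ on objects such that $d(X\oplus Y)=d(X)+d(Y)$, and
$$d(Z)\le d(Y)\le d(X)+d(Z)$$
for every right exact sequence $X\rightarrow Y\rightarrow Z\rightarrow0$. A {\it Sylvester rank function} for $R$ is a dimension function $\rho$ on $\fp R$ with $\rho(R)=1$.
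\end{definition}

A dimension function $d$ on $\fp R$ is determined by its {\it matrix rank function}
$$\rk_d(A)=m\,d(R)-d(R^m/R^nA),\qquad A\in M_{n,m}(R).$$
We give the set $\Pb(R)$ of Sylvester rank functions the topology of pointwise convergence.

\begin{definition}
A {\it length function} for $R$ is an $\Rb_{\ge0}\cup\{+\infty\}$-valued function $L$ on all $R$-modules such that $L(0)=0$, $L$ is additive on short exact sequences, and $L(M)$ is the supremum of $L(M')$ over the finitely generated submodules $M'$ of $M$. It is {\it normalized} if $L(R)=1$. A module $M$ is {\it $L$-null} if $L(M)=0$.
\end{definition}

A length function is continuous along directed unions of submodules. Null modules are closed under submodules, quotients, extensions and arbitrary direct sums. If $L(R)<\infty$, then $L$ restricts to a dimension function on $\fp R$, with $\rk_L(A)=L(R^nA)$. For a length function on right modules we put $\rk_L(A)=L(AR^m)$. We shall use the following criterion, which is stated in the references for $d(R)=1$ and follows in general by scaling.

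\begin{theorem}[{\cite{Virili}, \cite[Corollary 4.3]{Li}}] \label{T-Virili}
A dimension function $d$ on $\fp R$ extends to a length function if and only if, for every surjection $\alpha:M_1\rightarrow M_2$ in $\fp R$, the number $d(M_1)-d(M_2)$ is the infimum of $d(M)$ over the finitely presented modules $M$ which map onto $\ker\alpha$. The extension is unique.
\end{theorem}

So the set $\Lb(R)$ of normalized length functions is a convex subset of $\Pb(R)$. A homomorphism $\pi:R\rightarrow S$ induces a continuous affine map $\pi^*:\Lb(S)\rightarrow\Pb(R)$ by $(\pi^*L)(M)=L(S\otimes_RM)$. We say that $L$ {\it extends} $\rho$ if $\pi^*L=\rho$, that is, if $\rk_L(\pi(A))=\rk_\rho(A)$ for all matrices $A$ over $R$. The second formulation also applies to right modules.

Our goal is to prove the following two results.

\begin{theorem} \label{T-main}
Every ring $R$ is a subring of a ring $S$ such that each Sylvester rank function $\rho$ for $R$ extends to exactly one normalized length function on left $S$-modules. Furthermore, $S$ can be chosen so that the same holds for right $S$-modules, and the two extensions of $\rho$ have the same matrix rank function.
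\end{theorem}

We call the commutative ring $k$ {\it rank symmetric} if $\rk_\rho(A^\top)=\rk_\rho(A)$ for all $\rho\in\Pb(k)$ and all matrices $A$ over $k$.

\begin{theorem} \label{T-base}
For a commutative ring $k$, the following are equivalent.
\begin{enumerate}
\item Every $k$-algebra $R$ is a subalgebra of a $k$-algebra $S$ with the properties in Theorem~\ref{T-main}.
\item Every Sylvester rank function for the polynomial ring $k[z]$ extends to a normalized length function along some homomorphism of $k$-algebras.
\item $k$ is rank symmetric.
\end{enumerate}
\end{theorem}

The Smith normal form shows that $\Zb$ is rank symmetric, so Theorem~\ref{T-main} follows from (3)$\Rightarrow$(1). We prove this implication in Sections~\ref{S-additive}--\ref{S-ring}. The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is proved in Section~\ref{S-base}.

\begin{corollary} \label{C-bivariant}
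Let $S$ be as in Theorem~\ref{T-main}, and let $L\in\Lb(S)$ extend $\rho\in\Pb(R)$. Then the bivariant extension of $\rho$ satisfies
$$\dim(M_1|M_2)=L\big(\im(S\otimes_RM_1\rightarrow S\otimes_RM_2)\big)$$
for all $R$-modules $M_1\subseteq M_2$.
\end{corollary}
\begin{proof}
The function $(N_1,N_2)\mapsto L(N_1)$ is a bivariant Sylvester module rank function for $S$. The right-hand side is its pull-back, which is one for $R$ by \cite[Theorem 6.2 and Section 7]{Li}. It extends $\rho$, and such an extension is unique \cite[Theorem 3.3]{Li}.
\end{proof}

\section{Additive Functions} \label{S-additive}

Let $\cA$ be an abelian category. Denote by $\Add(\cA)$ the cone of $\Rb_{\ge0}$-valued functions on objects which are additive on short exact sequences. We order $V(\cA)=\Add(\cA)-\Add(\cA)$ pointwise. All filtrations are finite.

The first lemma is a form of Birkhoff's decomposition of valuations on a modular lattice. For rank functions the lattice property is proved in \cite{LZ}.

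\begin{lemma} \label{L-lattice}
$V(\cA)$ is a Dedekind complete vector lattice, and
\begin{equation} \label{E-meet}
(\lambda\wedge\mu)(Y)=\inf\sum_j\min(\lambda(Q_j),\mu(Q_j)),
\end{equation}
where the infimum is over the filtrations of $Y$, and the $Q_j$ are the factors.
\end{lemma}
\begin{proof}
By translation we may assume $\lambda,\mu\ge0$. Let $0\rightarrow Y'\rightarrow Y\rightarrow Y''\rightarrow0$ be exact. Filtrations of $Y'$ and $Y''$ can be concatenated to a filtration of $Y$. Conversely, a filtration of $Y$ induces filtrations of $Y'$ and $Y''$ whose factors fit into exact sequences $0\rightarrow Q_j'\rightarrow Q_j\rightarrow Q_j''\rightarrow0$. Hence the right-hand side of \eqref{E-meet} is additive. It is clearly the greatest lower bound of $\lambda$ and $\mu$. A bounded increasing net has its pointwise limit as supremum.
\end{proof}

We may therefore use the Riesz decomposition property and band projections \cite[Chapter 1]{AB}. For $\lambda,\ell\ge0$, the projection of $\lambda$ onto the band generated by $\ell$ is $\sup_n(\lambda\wedge n\ell)$. We write $\lambda\ll\ell$ if this projection equals $\lambda$.

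The next lemma is in the spirit of the decompositions of length functions in \cite{NR}.

\begin{lemma} \label{L-split}
Let $\cS_1,\dots,\cS_n$ be classes of objects, closed under subquotients, which have no nonzero object in common. Then every $\ell\in\Add(\cA)$ is a sum $\ell_1+\dots+\ell_n$ with $\ell_i\in\Add(\cA)$ vanishing on $\cS_i$.
\end{lemma}
\begin{proof}
Put $\lambda_0=\ell$. For $i\ge1$ let $\lambda_i(Y)$ be the supremum, over the filtrations of $Y$, of the sum of $\ell(Q)$ over the factors $Q$ lying in $\cS_1\cap\dots\cap\cS_i$. It is additive by the argument for Lemma~\ref{L-lattice}. We have $\lambda_{i-1}\ge\lambda_i$ with equality on $\cS_i$, and $\lambda_n=0$. Take $\ell_i=\lambda_{i-1}-\lambda_i$.
\end{proof}

The following lemma is essentially due to Freyd \cite{Freyd} and Crawley-Boevey \cite{CB}.

\begin{lemma} \label{L-envelope}
Let $\cD$ be an additive category with cokernels. There are an abelian category $\widehat\cD$ and a right exact functor $h:\cD\rightarrow\widehat\cD$ such that
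\begin{enumerate}
\item every right exact functor from $\cD$ to an abelian category is isomorphic to $Gh$ for some exact functor $G$;
\item $\lambda\mapsto\lambda h$ is a bijection from $\Add(\widehat\cD)$ onto the set of dimension functions on $\cD$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\widehat\cD$ be the opposite of the category of finitely presented functors from $\cD$ to $k$-modules, and put $hX=\Hom(X,-)$. Since $\cD$ has cokernels, $\widehat\cD$ is abelian \cite{Freyd}. By Yoneda's lemma, $h$ is fully faithful and right exact, each $hX$ is injective, and each object $F$ has a resolution
$$0\rightarrow F\rightarrow hX\rightarrow hY\rightarrow hZ\rightarrow0$$
coming from a right exact sequence $X\rightarrow Y\rightarrow Z\rightarrow0$.

Given a right exact functor on $\cD$, apply it to these resolutions and take cohomology. This gives a cohomological $\delta$-functor on $\widehat\cD$ which vanishes in positive degrees. Its degree zero part is the exact functor $G$ in (1).

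For (2), note that $\lambda h$ is a dimension function and determines $\lambda$. Given a dimension function $d$, put $\lambda(F)=d(X)-d(Y)+d(Z)\ge0$. This is independent of the resolution by Schanuel's lemma, it is additive by the horseshoe lemma, and $\lambda h=d$.
\end{proof}

\begin{definition}
A {\it measured category} is an abelian category $\cA$ with a function $\ell\in\Add(\cA)$, called length, which is positive on nonzero objects. An {\it embedding} of measured categories is an exact functor which preserves length.
\end{definition}

For $\lambda\in\Add(\cA)$ on any abelian category, the objects with $\lambda(Y)=0$ form a Serre subcategory. The quotient, denoted by $\cA/\lambda$, is measured by $\lambda$. A right exact functor between measured categories which preserves length is exact, as one sees by comparing lengths. The direct limit of a sequence of embeddings is a measured category, and each short exact sequence in it comes from some term of the sequence. The {\it direct sum} of a family of measured categories consists of the finitely supported families of objects, with the sum of the lengths.

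Let $R$ be a $k$-algebra and put $\cA_R=\widehat{\fp R}$. By Lemma~\ref{L-envelope} we identify $\Add(\cA_R)$ with the cone of dimension functions on $\fp R$. In this cone $\sigma\le\rho$ means that $\rho-\sigma$ is a dimension function.

An {\it $R$-object} of an abelian category $\cA$ is an object $X$ with a $k$-algebra homomorphism $R\rightarrow\End(X)$. It defines a right exact functor $X\otimes_R-:\fp R\rightarrow\cA$, which sends $R^m/R^nA$ to the cokernel of $A:X^n\rightarrow X^m$. Let $F_X:\cA_R\rightarrow\cA$ be its exact extension. For $\lambda\in\Add(\cA)$ we call $\lambda F_X\in\Add(\cA_R)$ the {\it type} of $X$. Its matrix rank function is $A\mapsto\lambda(\im A)$. Every $\rho\in\Add(\cA_R)$ is the type of an $R$-object in a measured category, namely of $hR$ in $\cA_R/\rho$.

\section{Reversible Categories} \label{S-reversible}

In this section we show that objects of the same type can be made isomorphic, and we apply this to a category and its opposite.

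\begin{proposition} \label{P-glue}
Let $(\cA,\ell)$ be a measured category, and let $F_1,F_2:\cA_0\rightarrow\cA$ be exact functors from an abelian category with $\ell F_1=\ell F_2$. Then there is an embedding $G:\cA\rightarrow\cB$ with $GF_1\cong GF_2$.
\end{proposition}
\begin{proof}
Let $\cD$ be the category of triples $N=(X,Y,u)$ with $X\in\cA_0$, $Y\in\cA$ and $u:F_1X\oplus F_2X\rightarrow Y$. It is abelian, with kernels and cokernels computed componentwise. Put
$$\chi(N)=\ell(Y)-\ell(F_1X),\qquad d(N)=\sup\{\chi(N'):N'\mbox{ is a quotient of }N\}.$$
Then $\chi$ is additive on short exact sequences, and $0\le d(N)\le\ell(Y)$.

We claim that $d$ is a dimension function. Let $N_1\rightarrow N_2\rightarrow N_3\rightarrow0$ be exact. Clearly $d(N_3)\le d(N_2)$. Each quotient of $N_2$ is an extension of a quotient of $N_3$ by a quotient of $N_1$, so $d(N_2)\le d(N_1)+d(N_3)$. For $N_2=N_1\oplus N_3$ the reverse inequality follows by taking direct sums of quotients. This proves the claim.

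By Lemma~\ref{L-envelope} we get a measured category $\cB=\widehat\cD/d$ and a right exact functor $E:\cD\rightarrow\cB$ such that $EN$ has length $d(N)$. Put $GY=E(0,Y,0)$. Then $G$ is right exact and preserves length, so it is an embedding.

For $X\in\cA_0$ put $\Delta X=(X,F_1X\oplus F_2X,\id)$. The natural morphism $(0,F_1X,0)\rightarrow\Delta X$ has cokernel $N=(X,F_2X,{\rm pr}_2)$. For any quotient $N'=(X',Y',u')$ of $N$, the morphism $F_2X'\rightarrow Y'$ is epic, whence $\chi(N')\le0$. Thus $EN=0$, and $GF_1X\rightarrow E\Delta X$ is epic. Since
$$d(\Delta X)\ge\chi(\Delta X)=\ell(F_1X),$$
this morphism is an isomorphism. So $GF_1\cong E\Delta$, and by symmetry $GF_2\cong E\Delta$.
\end{proof}

\begin{corollary} \label{C-glue}
Let $(X_i,X_i')_{i\in I}$ be a family of pairs of $R$-objects in a measured category $\cA$, such that $X_i$ and $X_i'$ have the same type for each $i$. Then there is an embedding $G:\cA\rightarrow\cB$ such that $GX_i\cong GX_i'$ as $R$-objects for every $i$.
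\end{corollary}
\begin{proof}
Let $\cA_0$ consist of the finitely supported families $(Q_i)_{i\in I}$ in $\cA_R$. Apply Proposition~\ref{P-glue} to the functors sending $(Q_i)$ to $\bigoplus_iF_{X_i}Q_i$ and to $\bigoplus_iF_{X_i'}Q_i$. Then evaluate the natural isomorphism on $hR$ placed at the index $i$.
\end{proof}

\begin{definition}
An abelian category is {\it reversible} if for each exact sequence $0\rightarrow X\rightarrow Y\rightarrow Z\rightarrow0$ there is an exact sequence $0\rightarrow Z\rightarrow Y\rightarrow X\rightarrow0$.
\end{definition}

In a reversible category, every subquotient of $Y$ is isomorphic both to a quotient and to a subobject of $Y$. Moreover, two adjacent factors of a filtration of $Y$ can be interchanged. Hence the factors occur in any prescribed order in some filtration of $Y$.

\begin{lemma} \label{L-reversible}
If $k$ is rank symmetric, then every measured category embeds into a reversible measured category.
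\end{lemma}
\begin{proof}
Let $\cA$ be measured. Then $\cA^\op$ is measured by the same function, and each $X\in\cA$ gives an object $X^\op\in\cA^\op$. A matrix $A$ over $k$ acts on the powers of $X^\op$ as $A^\top$ acts on the powers of $X$. Since $k$ is rank symmetric, the $k$-objects $X$ and $X^\op$ of $\cA\oplus\cA^\op$ have the same type. By Corollary~\ref{C-glue} there is an embedding of $\cA\oplus\cA^\op$ into some $\cA_1$ in which $X\cong X^\op$ for all $X\in\cA$.

An exact sequence $0\rightarrow X\rightarrow Y\rightarrow Z\rightarrow0$ in $\cA$ gives an exact sequence $0\rightarrow Z^\op\rightarrow Y^\op\rightarrow X^\op\rightarrow0$. So it can be reversed in $\cA_1$. Repeat the construction to get $\cA\rightarrow\cA_1\rightarrow\cA_2\rightarrow\cdots$, and take the direct limit.
\end{proof}

\begin{proposition} \label{P-universal}
Let $k$ be rank symmetric, and let $R$ be a $k$-algebra. There are a reversible abelian category $\cB$ and an $R$-object $X$ of $\cB$ such that every object is a quotient of some $X^n$, and the map
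$$r:\Add(\cB)\rightarrow\Add(\cA_R),\qquad r\lambda=\lambda F_X,$$
is surjective.
\end{proposition}
\begin{proof}
By Lemma~\ref{L-reversible}, each $\rho\in\Add(\cA_R)$ is the type of an $R$-object $X_\rho$ in a reversible measured category $\cB_\rho$. Let $X=(X_\rho)_\rho$ in the product category $\prod_\rho\cB_\rho$, and let $\cB$ be the full subcategory of subquotients of the objects $X^n$. It is abelian and reversible, so its objects are quotients of powers of $X$. The length of the $\rho$-component is a preimage of $\rho$ under $r$.
\end{proof}

\section{Selecting Extensions} \label{S-section}

Fix $\cB$, $X$ and $r$ as in Proposition~\ref{P-universal}. The goal of this section is the following result.

\begin{proposition} \label{P-family}
There is a family $(\ell_i)_{i\in I}$ in $\Add(\cB)$ with the following property. The map $(\lambda_i)\mapsto\sum_ir\lambda_i$ is a bijection from the set of families $(\lambda_i)_{i\in I}$ in $\Add(\cB)$ satisfying
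\begin{equation} \label{E-family}
\lambda_i\ll\ell_i\mbox{ for all }i,\qquad\sum_i\lambda_i(X)=1
\end{equation}
onto $\Pb(R)$.
\end{proposition}

We give $\Add(\cB)$ and $\Add(\cA_R)$ the topology of pointwise convergence. Then $r$ is continuous and order intervals are compact. We have $(r\lambda)(R)=\lambda(X)$, and $\lambda(Y)\le n\lambda(X)$ for each quotient $Y$ of $X^n$. So the fibres of $r$ are compact too.

A convex subcone $\Phi$ of $\Add(\cB)$ is {\it hereditary} if $[0,\lambda]\subseteq\Phi$ for all $\lambda\in\Phi$. Put $\Phi(\rho)=\Phi\cap r^{-1}(\rho)$. We call $\Phi$ {\it admissible} if it is hereditary, every $\Phi(\rho)$ is nonempty and compact, and
\begin{equation} \label{E-lift}
r[0,\lambda]=[0,r\lambda]
\end{equation}
for all $\lambda\in\Phi$.

\begin{lemma} \label{L-admissible}
The set $\Phi_0$ of all $\lambda\in\Add(\cB)$ satisfying \eqref{E-lift} is an admissible cone.
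\end{lemma}
\begin{proof}
It is a convex cone by the Riesz decomposition property of $V(\cA_R)$. We have
$$\Phi_0(\rho)=\bigcap_{\sigma\in[0,\rho]}\big(r^{-1}(\sigma)+r^{-1}(\rho-\sigma)\big),$$
an intersection of compact sets. Given finitely many $\sigma\in[0,\rho]$, Riesz decomposition gives $\rho=\rho_1+\dots+\rho_m$ such that each of them is a sum of some of the $\rho_j$. The sum of preimages of the $\rho_j$ lies in the corresponding finite intersection. Thus $\Phi_0(\rho)$ is nonempty and compact.

Let $\lambda\in\Phi_0$ and $\mu\in[0,\lambda]$. The set $r[0,\mu]$ is compact and convex. By the Krein--Milman theorem, to prove $\mu\in\Phi_0$ it suffices to show that this set contains each extreme point $\sigma$ of $[0,r\mu]$. Put $\tau=\sigma\wedge(r\mu-\sigma)$. Then $\sigma\pm\tau\in[0,r\mu]$, so $\tau=0$. Hence the projection $p$ onto the band generated by $\sigma$ satisfies $p(r\mu)=\sigma$.

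Since $\lambda\in\Phi_0$, we can write $\lambda=\lambda'+\lambda''$ in $\Add(\cB)$ with $r\lambda'=p(r\lambda)$. Write $\mu=\mu'+\mu''$ with $\mu'\in[0,\lambda']$ and $\mu''\in[0,\lambda'']$. Then $r\mu'$ lies in the band generated by $\sigma$, and $r\mu''$ is disjoint from this band. Therefore $r\mu'=p(r\mu)=\sigma$.
\end{proof}

\begin{lemma} \label{L-face}
There is a hereditary cone $\Phi\subseteq\Add(\cB)$ which $r$ maps bijectively onto $\Add(\cA_R)$.
\end{lemma}
\begin{proof}
By compactness, the intersection of a chain of admissible cones is admissible. So by Lemma~\ref{L-admissible} and Zorn's lemma there is a minimal admissible cone $\Phi$. Heredity and \eqref{E-lift} give $\Phi(\rho+\sigma)=\Phi(\rho)+\Phi(\sigma)$.

Fix $Y\in\cB$. It follows that $m(\rho)=\min\{\lambda(Y):\lambda\in\Phi(\rho)\}$ is additive and positively homogeneous in $\rho$. So the function $\lambda\mapsto\lambda(Y)-m(r\lambda)$ on $\Phi$ is nonnegative, additive and positively homogeneous. Its zero set is therefore a hereditary cone. The fibres of this cone are nonempty and compact, so it is admissible, and by minimality it equals $\Phi$. Thus $\lambda(Y)$ is determined by $r\lambda$ for $\lambda\in\Phi$. As $Y$ is arbitrary, $r$ is injective on $\Phi$.
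\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-family}]
Take $\Phi$ as in Lemma~\ref{L-face}. Suppose that $\lambda\in\Add(\cB)$ is the supremum of an increasing net $(\lambda_j)$ in $\Phi$. Let $\mu\in\Phi$ satisfy $r\mu=r\lambda$. Then $\mu$ is the sum of $\lambda_j$ and the element of $\Phi$ over $r\lambda-r\lambda_j$. Hence $\mu\ge\lambda$. Since $\mu(X)=\lambda(X)$, we get $\lambda=\mu\in\Phi$.

Let $(\ell_i)_{i\in I}$ be a maximal family of pairwise disjoint nonzero elements of $\Phi$. By the previous paragraph, $\sum_i\lambda_i\in\Phi$ for every family satisfying \eqref{E-family}. The family is recovered from its sum by the band projections. Conversely, let $\lambda\in\Phi$ with $\lambda(X)=1$, and let $\lambda_i$ be its projection onto the band generated by $\ell_i$. Then $\lambda-\sum_i\lambda_i$ lies in $\Phi$ and is disjoint from every $\ell_i$, so it is zero. Thus the families satisfying \eqref{E-family} correspond bijectively to the $\lambda\in\Phi$ with $\lambda(X)=1$, and hence to $\Pb(R)$.
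\end{proof}

\section{Construction of the Ring} \label{S-ring}

We keep $\cB$ and $X$, and put $T=\End(X)$. Let $H=\Hom(X,-)$, a left exact functor from $\cB$ to $T$-modules. We first describe length functions for $T$.

\begin{lemma} \label{L-length}
For each $\lambda\in\Add(\cB)$ there is a unique length function $L_\lambda$ for $T$ with $L_\lambda(M)=\lambda(X\otimes_TM)$ for all $M\in\fp T$. It satisfies $L_\lambda(HY)=\lambda(Y)$ for all $Y\in\cB$.

A length function $L$ with $L(T)<\infty$ is of this form if and only if $L(T/T^nC)=0$ for every epimorphism $C:X^n\rightarrow X$.
\end{lemma}
\begin{proof}
We check the condition of Theorem~\ref{T-Virili} for $d(M)=\lambda(X\otimes_TM)$. Write the given surjection as
$$\alpha:M_1=T^m/T^nA\longrightarrow M_2=T^m/(T^pB+T^nA).$$
The kernel of $\binom BA:X^p\oplus X^n\rightarrow X^m$ is the image of some morphism $(C\ \ D):X^q\rightarrow X^p\oplus X^n$. Since $CB=-DA$, the module $M=T^p/T^qC$ maps onto $\ker\alpha$ via $B$. The image of $C$ is the kernel of the morphism $X^p\rightarrow\coker A$ induced by $B$. So
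$$0\rightarrow X\otimes_TM\rightarrow X\otimes_TM_1\rightarrow X\otimes_TM_2\rightarrow0$$
is exact, and $d(M)=d(M_1)-d(M_2)$. No finitely presented module mapping onto $\ker\alpha$ gives a smaller value, because $d$ is a dimension function. Thus $L_\lambda$ exists and is unique. For epic $C$ we have $L_\lambda(T/T^nC)=\lambda(\coker C)=0$.

Now suppose that $L(T)<\infty$ and that $L(T/T^nC)=0$ for all epic $C$. Let $g:Y\rightarrow Z$ be epic and let $f\in HZ$. The pull-back of $f$ and $g$ maps onto $X$ and is a quotient of some $X^n$. Hence there is an epic $C:X^n\rightarrow X$ such that $Cf$ lifts to $Y$. The submodule of $\coker(Hg)$ generated by $f$ is then a quotient of $T/T^nC$. Therefore $\coker(Hg)$ is $L$-null.

It follows that $\mu(Y)=L(HY)$ defines an element of $\Add(\cB)$. For $A\in M_{n,m}(T)$ we have $T^nA\cong T^n/H(\ker A)$, so $L(T^nA)=\mu(\im A)$. By uniqueness $L=L_\mu$.

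If $L=L_\lambda$, this shows that $\mu$ and $\lambda$ agree on cokernels of matrices. Every object of $\cB$ is such a cokernel, so $\mu=\lambda$.
\end{proof}

\begin{lemma} \label{L-null}
Let $\ell\in\Add(\cB)$. A length function $L$ for $T$ with $L(T)<\infty$ vanishes on all $L_\ell$-null modules if and only if $L=L_\lambda$ for some $\lambda\ll\ell$.
\end{lemma}
\begin{proof}
Let $\lambda\ll\ell$. It suffices to show that $L_\lambda$ vanishes on each cyclic $L_\ell$-null module $T/J$. Given $\varepsilon>0$, take a finitely generated left ideal $T^nC\subseteq J$ with $L_\ell(T/T^nC)<\varepsilon$. The quotient $Y=\coker C$ of $X$ has $\ell(Y)<\varepsilon$. For every positive integer $j$ we get
$$L_\lambda(T/J)\le\lambda(Y)\le j\varepsilon+(\lambda-\lambda\wedge j\ell)(X).$$
Let $\varepsilon\to0$, and then $j\to\infty$.

Conversely, suppose that $L$ vanishes on all $L_\ell$-null modules. By Lemma~\ref{L-length} we have $L=L_\lambda$ for some $\lambda$. Put $\nu=\lambda-\sup_j(\lambda\wedge j\ell)$, so that $\nu\wedge\ell=0$. Assume that $\nu\neq0$, that is, $\nu(X)>0$.

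Let $Y\in\cB$ and $\varepsilon>0$. By \eqref{E-meet}, $Y$ has a filtration with $\sum_j\min(\nu(Q_j),\ell(Q_j))<\varepsilon$. Since $\cB$ is reversible, we can move the factors with $\ell(Q_j)\le\nu(Q_j)$ to the top. They then form a quotient $Y'$ of $Y$ with
$$\ell(Y')<\varepsilon,\qquad\nu(Y')>\nu(Y)-\varepsilon.$$
Starting from $X$ and repeating this, we find subobjects $K_1\subseteq K_2\subseteq\cdots$ of $X$ with $\ell(X/K_j)\to0$ and $\nu(X/K_j)\ge\nu(X)/2$ for all $j$.

Let $J=\bigcup_jHK_j\subseteq T$. By Lemma~\ref{L-length} we have $L_\mu(T/J)=\lim_j\mu(X/K_j)$ for every $\mu\in\Add(\cB)$. So $T/J$ is $L_\ell$-null, while $L(T/J)\ge\nu(X)/2>0$. This is a contradiction.
\end{proof}

The next lemma forces prescribed modules to be null.

\begin{lemma} \label{L-kill}
Let $U$ be a $k$-algebra, $N$ a left $U$-module and $N'$ a right $U$-module. There are a $k$-algebra $S$ containing $U$ and a retraction $q:S\rightarrow U$ with the following property. Restriction to $U$-modules via $q$ is a bijection $L\mapsto\bar L$ from $\Lb(S)$ onto $\{\bar L\in\Lb(U):\bar L(N)=0\}$, and $\rk_L(A)=\rk_{\bar L}(q(A))$ for all matrices $A$ over $S$. The same holds for right modules, with $N'$ in place of $N$.
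\end{lemma}
\begin{proof}
Let $U_1$ and $U_2$ be copies of $U$, and regard $N$ and $N'$ as $U_1$-modules. Let $B$ be the direct sum of countably infinitely many copies of the $(U_1\times U_2)$-bimodule
$$U_2\oplus(N\otimes_kU_2)\oplus(U_2\otimes_kN').$$
Let $S=(U_1\times U_2)\oplus B$ be the trivial extension, in which $B^2=0$. We embed $U$ diagonally and let $q$ be the projection to $U_1$. Its kernel is $\fa=U_2\oplus B$. By symmetry it suffices to treat left modules.

The $U_1$-linear map $N\rightarrow N\otimes_kU_2$, $y\mapsto y\otimes1$, is injective, since the additive map $y\otimes u\mapsto uy$ is a left inverse. So the left module $B$ contains copies of $N$ and of $U_2$.

Let $L\in\Lb(S)$. Since $B\cong B\oplus B$ and $L(B)\le1$, we have $L(B)=0$. Hence $N$, $\fa/B\cong U_2$ and $\fa$ are $L$-null. For each $S$-module $M$, the submodule $\fa M$ is a quotient of a direct sum of copies of $\fa$. Therefore
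$$L(M)=L(M/\fa M)=\bar L(U\otimes_SM).$$
This shows that $\bar L$ is normalized and determines $L$, and it gives the formula for $\rk_L$.

Conversely, let $\bar L\in\Lb(U)$ vanish on $N$, and let $e$ be the identity of $U_1$. The functor $M\mapsto eM$ from $S$-modules to $U_1$-modules is exact and preserves directed unions. So $L(M)=\bar L(eM)$ is a length function for $S$ which restricts to $\bar L$. The $U_1$-module $eS$ is the direct sum of $U_1$ and copies of $N\otimes_kU_2$, and the latter is a quotient of a direct sum of copies of $N$. Thus $L(S)=1$.
\end{proof}

We can now construct $S$.

\begin{proof}[Proof of Theorem~\ref{T-main} and of (3)$\Rightarrow$(1) in Theorem~\ref{T-base}]
Take $(\ell_i)_{i\in I}$ as in Proposition~\ref{P-family}. Put $U=R\times\prod_{i\in I}T$, with $R$ embedded diagonally. Let $e_i$ be the identity of the $i$-th copy of $T$, and let $\mathfrak b=\bigoplus_ie_iU$. Let $N$ be the direct sum of $U/\mathfrak b$ and, for every $i$, of all the cyclic $L_{\ell_i}$-null modules $T/J$, on which $U$ acts through the $i$-th copy of $T$.

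Suppose that $L\in\Lb(U)$ vanishes on $N$. For every $U$-module $M$, the quotient $M/\bigoplus_ie_iM$ is a $U/\mathfrak b$-module, and so it is null. By Lemma~\ref{L-null}, the restriction of $L$ to modules over the $i$-th copy of $T$ is $L_{\lambda_i}$ for some $\lambda_i\ll\ell_i$, which is unique by Lemma~\ref{L-length}. Hence
\begin{equation} \label{E-sum}
L(M)=\sum_iL_{\lambda_i}(e_iM),
\end{equation}
and the family $(\lambda_i)$ satisfies \eqref{E-family}. Conversely, for any family satisfying \eqref{E-family}, formula \eqref{E-sum} defines a normalized length function, which vanishes on $N$ by Lemma~\ref{L-null}. If a matrix $A$ over $U$ has components $A_i$ over $T$, then
\begin{equation} \label{E-rank}
\rk_L(A)=\sum_i\lambda_i(\im A_i).
\end{equation}
So $L$ extends $\sum_ir\lambda_i$. By Proposition~\ref{P-family}, each $\rho\in\Pb(R)$ extends to exactly one $L\in\Lb(U)$ with $L(N)=0$.

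The category $\cB^\op$ is reversible, its objects are quotients of powers of $X$, and $\Add(\cB^\op)=\Add(\cB)$. In it the endomorphism ring of $X$ is $T^\op$. So Lemmas~\ref{L-length} and \ref{L-null} also hold for right $T$-modules. Define the right $U$-module $N'$ in the same way as $N$. The normalized length functions on right $U$-modules which vanish on $N'$ then correspond to the same families $(\lambda_i)$, and have the same matrix rank functions \eqref{E-rank}. Applying Lemma~\ref{L-kill} to $U$, $N$ and $N'$ gives the required algebra $S$.
\end{proof}

\section{Base Rings} \label{S-base}

In this section we finish the proof of Theorem~\ref{T-base}, and then identify rank symmetric rings.

We call a measured category {\it self-generating} if for every subobject $Y\subseteq X$ and every $\varepsilon>0$ there is a morphism $X^n\rightarrow Y$, for some $n$, whose cokernel has length less than $\varepsilon$.

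\begin{lemma} \label{L-generating}
If condition (2) of Theorem~\ref{T-base} holds, then every measured category embeds into a self-generating one.
\end{lemma}
\begin{proof}
Let $(\cA,\ell)$ be measured, and let $Y\subseteq X\neq0$. Make $W=X\oplus X/Y$ a $k[z]$-object by letting $z$ act as the composite $W\rightarrow X\rightarrow X/Y\rightarrow W$. Then $\ker z=Y\oplus X/Y$.

By hypothesis, the type of $W$ is $\ell(W)\pi^*L$ for some $k$-algebra homomorphism $\pi:k[z]\rightarrow S$ and some $L\in\Lb(S)$. Take an $S$-object $W'$ of type $\ell(W)L$ in some measured category. As a $k[z]$-object it has the same type as $W$.

The left annihilator of $\pi(z)$ in $S$ has $L$-length $1-\rk_L(\pi(z))$. So for every $\varepsilon>0$ there is a column $C$ over $S$ with $C\pi(z)=0$ and $\rk_L(C)>1-\rk_L(\pi(z))-\varepsilon$. It gives a morphism from some $(W')^n$ to the kernel of $z$ on $W'$, with cokernel of length less than $\varepsilon\ell(W)$.

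Form the direct sum of $\cA$ and these measured categories, for all pairs $Y\subseteq X\neq0$. By Corollary~\ref{C-glue} it embeds into some $\cA_1$ in which $W\cong W'$ as $k[z]$-objects for every pair. In $\cA_1$ we obtain morphisms
$$X^{2n}\twoheadrightarrow W^n\rightarrow\ker z\twoheadrightarrow Y$$
whose composite has cokernel of arbitrarily small length. Repeat the construction and take the direct limit.
\end{proof}

Denote by $Z(\cA)$ the commutative ring of natural endomorphisms of the identity functor of $\cA$. For $a\in Z(\cA)$, we write $aY$ and $Y[a]$ for the image and the kernel of $a$ on $Y$.

\begin{lemma} \label{L-Gauss}
Let $(\cA,\ell)$ be self-generating, let $Y\in\cA$, and let $A$ be a matrix over $Z(\cA)$. Then the images of $A$ and $A^\top$ on the powers of $Y$ have the same length.
\end{lemma}
\begin{proof}
We use induction on the number of rows, for all self-generating categories at once. Empty matrices cause no difficulty. The argument is Gaussian elimination, and we first find a pivot.

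List the entries of $A$ as $a_1,\dots,a_N$. Let $\cS_i$ be the class of subquotients of the objects $a_jU$, where $j$ is arbitrary and $a_iU=0$. We claim that no nonzero object $Q$ lies in every $\cS_i$.

Otherwise, for each $i$ there are an index $j(i)$ and an object $U_i$ with $a_iU_i=0$ such that $Q$ is a subquotient of $a_{j(i)}U_i\cong U_i/U_i[a_{j(i)}]$. Replacing $U_i$ by a subobject, we get an epimorphism $q_i:U_i\rightarrow Q$ which vanishes on $U_i[a_{j(i)}]$. Choose a nonempty set $I$ of indices which is permuted by $j$. Let $P\subseteq\bigoplus_{i\in I}U_i$ be the fibre product of the $q_i$, with its epimorphism $q:P\rightarrow Q$.

Let $i\in I$ and $f:U_{j(i)}\rightarrow P$. The $i$-th component of $f$ has image in $U_i[a_{j(i)}]$, so $fq=0$. Thus every morphism from a power of $\bigoplus_{i\in I}U_i$ to $P$ has cokernel of length at least $\ell(Q)$. This contradicts self-generation and proves the claim.

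By Lemma~\ref{L-split} we can write $\ell=\sum_i\ell_i$ with $\ell_i$ vanishing on $\cS_i$. It suffices to prove the lemma in each $\cA/\ell_i$. Elements of $Z(\cA)$ descend to this quotient. It is self-generating, since its subobjects are represented by subobjects in $\cA$ and $\ell_i\le\ell$. So we may assume that there is an entry $b$ such that $bU=0$ implies $aU=0$ for all entries $a$. Applying this to $U/bU$ and to $U[b]$, we get
\begin{equation} \label{E-pivot}
aU\subseteq bU,\qquad U[b]\subseteq U[a]
\end{equation}
for all objects $U$ and all entries $a$.

For entries $a,a'$ we can now define $ab^{-1}a'\in Z(\cA)$ as the composite
$$U\overset{a}{\longrightarrow}bU\cong U/U[b]\overset{a'}{\longrightarrow}U.$$
By the Freyd--Mitchell embedding theorem we may compute with elements. Then $ab^{-1}a'$ sends $y$ to $a'w$, where $bw=ay$. We claim that
\begin{equation} \label{E-commute}
ab^{-1}a'=a'b^{-1}a.
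\end{equation}
Consider the subobject $P=\{(y,w'):a'y=bw'\}$ of $U\oplus U$. Given $y$, choose $w'$ with $(y,w')\in P$. The right-hand side of \eqref{E-commute} sends $y$ to $aw'$. Since $aP\subseteq bP$, there is $(w,w'')\in P$ with $(ay,aw')=(bw,bw'')$. So the left-hand side sends $y$ to $a'w=bw''=aw'$, as claimed.

Permuting rows and columns, we may write $A=(a_{ij})$ with $a_{11}=b$. Put
$$A'=(a_{ij}-a_{i1}b^{-1}a_{1j})_{i,j\ge2}.$$
By \eqref{E-pivot}, the first coordinate maps $\im A$ onto $bY$. For $y_2,\dots,y_n\in Y$ choose $w_i$ with $bw_i=a_{i1}y_i$. The first coordinate of $(y_1,\dots,y_n)A$ is zero exactly when $y_1+\sum_{i\ge2}w_i\in Y[b]$, and in that case the other coordinates are $(y_2,\dots,y_n)A'$. Hence
$$\ell(\im A)=\ell(bY)+\ell(\im A').$$
The same applies to $A^\top$, and $(A^\top)'=(A')^\top$ by \eqref{E-commute}. The induction hypothesis finishes the proof.
\end{proof}

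\begin{proof}[Proof of (2)$\Rightarrow$(3) in Theorem~\ref{T-base}]
Each $\rho\in\Pb(k)$ is the type of an object in a measured category. By Lemma~\ref{L-generating} we may take this category to be self-generating. Now apply Lemma~\ref{L-Gauss}.
\end{proof}

Recall that $k$ is {\it arithmetical} if the ideals of $k_\fm$ are totally ordered for every maximal ideal $\fm$.

\begin{proposition} \label{P-arithmetical}
Every arithmetical ring is rank symmetric. If $k$ is rank symmetric, then $\dim_{k/\fm}\fm/\fm^2\le1$ for every maximal ideal $\fm$. In particular, a noetherian ring is rank symmetric if and only if it is arithmetical.
\end{proposition}
\begin{proof}
Let $k$ be arithmetical and let $A$ be a matrix over $k$. Over each $k_\fm$, elementary operations bring $A$ to a rectangular diagonal form. So there are $s_1,\dots,s_n$ generating the unit ideal such that $A$ is equivalent to a rectangular diagonal matrix over each $k[1/s_i]$.

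Let $\rho\in\Pb(k)$ be the type of $X$ in $(\cA,\ell)$. Apply Lemma~\ref{L-split} to the classes of objects killed by $s_i$, and write $\ell=\sum_i\ell_i$. In $\cA/\ell_i$ the element $s_i$ is invertible on $X$, so $X$ is a $k[1/s_i]$-object. Hence $\ell_i(\im A)=\ell_i(\im A^\top)$. Summing over $i$ gives $\rk_\rho(A)=\rk_\rho(A^\top)$.

If $\dim\fm/\fm^2\ge2$, then $k$ has a local quotient $\bar k$ whose maximal ideal has square zero and a basis $a,b$ over the residue field. For the rank function given by one third of the composition length over $\bar k$, the row $(a\ \ b)$ has rank $1/3$ and its transpose has rank $2/3$. So $k$ is not rank symmetric.

Finally, if the maximal ideal of a noetherian local ring is principal, then every nonzero ideal is a power of it by Krull's intersection theorem.
\end{proof}

\section{Failure of Continuity} \label{S-continuity}

The bijection $\pi^*:\Lb(S)\rightarrow\Pb(R)$ of Theorem~\ref{T-main} is continuous and affine, so its inverse is affine. In this section we show that the inverse cannot always be made continuous.

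\begin{theorem} \label{T-continuity}
Let $R$ be the ring of upper triangular $2\times2$ matrices over $\Qb[x]$. There is no ring homomorphism $\pi:R\rightarrow S$ for which $\pi^*:\Lb(S)\rightarrow\Pb(R)$ has a continuous affine section. In particular, no von Neumann regular ring $S$ satisfies Theorem~\ref{T-main} for this $R$.
\end{theorem}
\begin{proof}
We take $k=\Zb$. Let $e=e_{11}$ and $g=e_{12}$ be matrix units. A right $R$-module $W$ is the same as a $\Qb[x]$-linear map $g:We\rightarrow W(1-e)$. For positive integers $n$ consider
\begin{gather*}
W_n=\big(\Qb[x]/(x-n)^2\twoheadrightarrow\Qb[x]/(x-n)\big),\\
W'=\big(\Qb(x)\rightarrow0\big),\qquad W''=\big(\Qb(x)\overset{\id}{\rightarrow}\Qb(x)\big).
\end{gather*}
Define Sylvester rank functions by
\begin{gather*}
\rho_n(M)=\tfrac13\dim_\Qb(W_n\otimes_RM),\\
\rho'(M)=\dim_{\Qb(x)}(W'\otimes_RM),\qquad\rho''(M)=\tfrac12\dim_{\Qb(x)}(W''\otimes_RM).
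\end{gather*}

We claim that $\rho_n\to\frac13\rho'+\frac23\rho''$. A finitely presented $R$-module $M$ is a map between finitely generated $\Qb[x]$-modules. After inverting a nonzero polynomial $f$, the kernel, image and cokernel of this map are free. So $M[1/f]$ is a direct sum of copies of the localizations of $Re$, $R(1-e)$ and $R(1-e)/Rg$. On these three modules, both $\rho_n$ and $\frac13\rho'+\frac23\rho''$ take the values $\frac23$, $\frac13$ and $0$. Hence they agree on $M$ whenever $f(n)\neq0$, which proves the claim.

Suppose that a continuous affine section exists. Let $L_n$, $L'$, $L''$ be the images of $\rho_n$, $\rho'$, $\rho''$, with matrix rank functions $\rk_n$, $\rk'$, $\rk''$. Then
\begin{equation} \label{E-limit}
\rk_n\to\tfrac13\rk'+\tfrac23\rk''.
\end{equation}
We omit $\pi$ from the notation, and put $J=\{u\in Se:ug=0\}$. Since $Se/J\cong Sg$, we have $L'(J)=1$ and $L''(J)=0$. In particular $S/J$ is $L'$-null. As $Sc/Jc$ is a quotient of $S/J$, we obtain for every $c\in S$:
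\begin{equation} \label{E-dense}
\mbox{if }\rk'(uc)=0\mbox{ for all }u\in J,\mbox{ then }\rk'(c)=0.
\end{equation}

For $v\in J$ put $c_v=e(xv-vx)$. Let $Y$ be an $S$-object of type $L_n$ in a measured category, and let $K$ be the kernel of $g$ on $Ye$. From the values of $\rho_n$ we see that $K$ has length $\frac13$, that $K=Ye(x-n)$, and that $K(x-n)=0$. Every $u\in J$ maps $Y$ into $K$, so $u(x-n)$ acts as zero. Hence $c_v$ acts as $e(x-n)v$, whose image is $Kv$. For all $u,v\in J$ and all $n$ it follows that
\begin{equation} \label{E-two}
\rk_n(uc_v)=0,\qquad\rk_n(uv)\le\rk_n(c_v).
\end{equation}

The first relation in \eqref{E-two}, together with \eqref{E-limit} and \eqref{E-dense}, gives $\rk'(c_v)=0$. Since $\rk''(v)=0$, we also have $\rk''(c_v)=0$. Thus $\rk_n(c_v)\to0$. The second relation now gives $\rk'(uv)=0$ for all $u,v\in J$. By \eqref{E-dense} again, $\rk'(v)=0$ for all $v\in J$. So $L'(J)=0$, which is a contradiction.

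If $S$ is regular, then $\Lb(S)=\Pb(S)$ \cite[Section 4]{Li}, and this space is compact. A bijective $\pi^*$ would then have a continuous affine inverse.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} C. D. Aliprantis and O. Burkinshaw. {\it Positive Operators}. Springer, Dordrecht, 2006.

\bibitem{Cohn} P. M. Cohn. {\it Free Rings and Their Relations}. Second edition. Academic Press, London, 1985.

\bibitem{CGMZ} T. Conde, M. Gorsky, F. Marks, and A. Zvonareva. A functorial approach to rank functions on triangulated categories. arXiv:2209.00898.

\bibitem{CB} W. Crawley-Boevey. Additive functions on locally finitely presented Grothendieck categories. {\it Comm. Algebra} {\bf 22} (1994), 1629--1639.

\bibitem{Freyd} P. Freyd. Representations in abelian categories. In: {\it Proc. Conf. Categorical Algebra (La Jolla, 1965)}, pp. 95--120. Springer, New York, 1966.

\bibitem{JZ} A. Jaikin-Zapirain. The base change in the Atiyah and the L\"uck approximation conjectures. {\it Geom. Funct. Anal.} {\bf 29} (2019), 464--538.

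\bibitem{JL} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez. On the space of Sylvester matrix rank functions. arXiv:2012.15844.

\bibitem{Li} H. Li. Bivariant and extended Sylvester rank functions. {\it J. Fourier Anal. Appl.} {\bf 27} (2021). arXiv:1901.07158.

\bibitem{LZ} Z. Liu and T. Zhang. The space of dimension functions on a $C^*$-algebra. arXiv:2611.12518.

\bibitem{Luck} W. L\"uck. {\it $L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}. Springer, Berlin, 2002.

\bibitem{Malcolmson} P. Malcolmson. Determining homomorphisms to skew fields. {\it J. Algebra} {\bf 64} (1980), 399--413.

\bibitem{NR} D. G. Northcott and M. Reufel. A generalization of the concept of length. {\it Quart. J. Math. Oxford Ser. (2)} {\bf 16} (1965), 297--321.

\bibitem{Schofield} A. H. Schofield. {\it Representation of Rings over Skew Fields}. London Math. Soc. Lecture Note Series, 92. Cambridge University Press, Cambridge, 1985.

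\bibitem{Virili} S. Virili. On the relation between length functions and exact Sylvester rank functions. {\it Topol. Algebra Appl.} {\bf 7} (2019), 69--74.

\end{thebibliography}

\end{document}
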